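\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage[bookmarks=true,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathring{\mathcal{K}}_N}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title[The Follow-the-Leader scheme with integrable data]{The Follow-the-Leader scheme with integrable data: convergence and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35Q70, 65M12, 65M15}
\keywords{Scalar conservation laws, follow-the-leader models, non-monotone velocity, doubling of variables, sharp error estimates}

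\begin{document}

\begin{abstract}
We consider the follow-the-leader approximation of $\partial_t\rho+\partial_x(\rho v(\rho))=0$ with a possibly non-monotone velocity. Its convergence is known for initial data of bounded variation and locally Lipschitz $v$. We remove both assumptions: for every continuous $v$ and every probability density $\rho_0\in L^1(\R)$, the particle density converges to the entropy solution in $C([0,T];L^1(\R))$ as soon as it converges at time zero. With a cut-off at density $1/N$, the result extends to every continuous flux. If $v$ has Lipschitz constant $L$, the error at time $t$ is at most an absolute constant times the sum of the initial error and the $L^1$ modulus of continuity of $\rho_0$ at scale $\sqrt{Lt/N}$. This bound is attained for every concave modulus. The proofs rely on a discrete version of Kru\v{z}kov's doubled functional, which is exactly non-increasing along the scheme.
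\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The scalar conservation law
\begin{equation}\label{eq:CL}
\partial_t\rho+\partial_x f(\rho)=0,\qquad f(\rho)=\rho v(\rho),
\end{equation}
is the basic macroscopic model for traffic and crowds. Its entropy solutions \cite{kruzkov} form a contraction semigroup $S_t$ in $L^1(\R)$. The natural class of initial densities is therefore $L^1(\R)$ itself, and one would like a microscopic derivation of \eqref{eq:CL} to hold in the whole of that class.

The first rigorous derivation from the follow-the-leader model is due to Di Francesco and Rosini \cite{DR}. It concerns strictly monotone $v$ and bounded, compactly supported data, and requires either that the data have bounded variation or that $\rho v'(\rho)$ satisfy a monotonicity condition. Other proofs and extensions for monotone $v$ can be found in \cite{DFR,HR,ABR,DFIR}. See also \cite{Card} for a local compactness result in traffic models that does not use $BV$ bounds.

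When $v$ is not monotone, the appropriate scheme for $N+1$ ordered particles is
\begin{equation}\label{eq:FTL}
\dot x_i=F(R_i,R_{i+1}),\quad i=0,\ldots,N,\qquad
F(a,b)=\begin{cases}\max_{[b,a]}v&\hbox{if }a\ge b,\\ \min_{[a,b]}v&\hbox{if }a<b,\end{cases}
\end{equation}
where $R_i=1/(N(x_i-x_{i-1}))$ for $1\le i\le N$ and $R_0=R_{N+1}=0$. Let $\rho^N$ be the density equal to $R_i$ between $x_{i-1}$ and $x_i$. Di Francesco \cite{DF} proved that $\rho^N$ converges to the entropy solution if $v$ is locally Lipschitz and the initial density has bounded variation and a finite moment of positive order. The same velocity rule, with cells of arbitrary masses, was studied earlier by {\O}rke \cite{Orke}. For $BV$ data he proved an a posteriori error estimate. When moreover $f'$ is Lipschitz and the support is compact, he deduced the rate $1/2$ with respect to the initial spacing. For a related scheme, Marconi, Radici and Stra \cite{MRS} had obtained the rate $N^{-1/2}$ and its sharpness, again in $BV$. We know of no strong convergence result for general non-monotone $v$ outside $BV$, and of no rate for general data outside $BV$.

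In this paper we settle both questions. Write $\|\cdot\|_1$ for the norm of $L^1(\R)$, and let
\[
\omega(u;\eps)=\sup_{|a|\le\eps}\|u(\cdot+a)-u\|_1 .
\]
Our results are the following.
\begin{itemize}
\item[(i)] If $v$ is continuous and $\rho^N(0)\to\rho_0$ in $L^1(\R)$, then $\rho^N\to S_t\rho_0$ in $C([0,T];L^1(\R))$ (Theorem \ref{thm:main}). Nothing is assumed on the variation, the size or the moments of $\rho_0$, nor on the growth of $v$. Velocities that are singular at vacuum, such as Greenberg's $v=-\log\rho$, are covered after a cut-off at density $1/N$. In this way every continuous flux is reached.
\item[(ii)] If $v$ is $L$-Lipschitz on $[0,\|\rho^N(0)\|_\infty]$, then, with an absolute constant $C$,
\begin{equation}\label{eq:rate}
\|\rho^N(t)-S_t\rho_0\|_1\le C\Big(\|\rho^N(0)-\rho_0\|_1+\omega\big(\rho_0;\sqrt{Lt/N}\big)\Big)
\end{equation}
for all $N$ and $t$ (Theorem \ref{thm:rate}). For instance, bounded and compactly supported data in the Besov space $B^s_{1,\infty}$, $0<s<1$, give the rate $N^{-s/2}$.
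\item[(iii)] Estimate \eqref{eq:rate} is optimal. For one fixed $v$ and each concave modulus of continuity, there is a single datum with that modulus whose error is comparable to $\omega(\rho_0;\sqrt{t/N})$ (Theorem \ref{thm:sharp}). On bounded subsets of $BV$, the rate $N^{-1/2}$ cannot be improved for any non-constant $C^2$ velocity (Proposition \ref{prop:sabac}).
\end{itemize}
We also prove weak convergence for arbitrary probability measures as data (Corollary \ref{cor:measures}), and a rate for non-Lipschitz continuous $v$. We do not claim that this last rate is sharp.

For monotone schemes on a fixed grid, one passes from $BV$ to $L^1$ by means of the discrete $L^1$ contraction. The scheme \eqref{eq:FTL} does contract the $\ell^1$ distance between the gaps $x_i-x_{i-1}$, but this is a Lagrangian distance. Near vacuum it is much stronger than the $L^1$ distance between densities, and the initial densities do not control it. Our replacement is the functional
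\[
\Lambda=\frac1N\sum_{i,j}\big(W(x_i-\tilde x_j)-W(x_{i-1}-\tilde x_{j-1})\big)_+ ,
\]
where $(x_i)$ and $(\tilde x_j)$ are two solutions and $W$ is non-decreasing. It is a discrete form of Kru\v{z}kov's integral $\iint(\tilde\rho(y)-\rho(x))_+W'(x-y)\,dx\,dy$, and it never increases. The mechanism behind this is the one that makes the number of sign changes decrease for parabolic equations and cooperative tridiagonal systems \cite{Matano,Smillie}. Using $\Lambda$, we show that every discrete solution stays close to another one of controlled total variation, uniformly in $N$, $t$ and $v$. The $BV$ case is then treated by Kuznetsov's method \cite{Kuznetsov,BP}, as in \cite{MRS,Orke}.

Section \ref{sec:scheme} deals with the well-posedness of \eqref{eq:FTL} for continuous $v$. Section \ref{sec:stability} contains the stability theory. The main theorems are stated and proved in Section \ref{sec:entropy}, and optimality is addressed in Section \ref{sec:sharp}. Two elementary lemmas are proved in the Appendix.

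\section{The particle system}\label{sec:scheme}

In this section and the next, $N$ is fixed, $h=1/N$, and $v:[0,+\infty)\to\R$ is any continuous function. The function $F$ in \eqref{eq:FTL} is continuous and satisfies
\begin{equation}\label{eq:mono}
F(a,a)=v(a),\qquad F\hbox{ is non-decreasing in $a$ and non-increasing in $b$.}
\end{equation}
Let $\K$ be the set of configurations $X=(x_0,\ldots,x_N)$ with $x_0<\cdots<x_N$. With the convention $x_{-1}=-\infty$, $x_{N+1}=+\infty$, we set
\[
I_i=[x_{i-1},x_i)\cap\R,\quad d_i=|I_i|,\quad R_i=h/d_i\quad(0\le i\le N+1),\qquad \rho[X]=\sum_{i=1}^NR_i\one_{I_i}.
\]
The intervals $I_i$ are called cells. Quantities attached to a second configuration $\tilde X$ carry a tilde. Note that $TV(\rho[X])=\sum_{i=0}^N|R_{i+1}-R_i|$.

We use two standard facts. The derivative of a locally Lipschitz function vanishes a.e.\ on its zero set. The maximum of finitely many $C^1$ functions is locally Lipschitz, and a.e.\ its derivative is that of a function attaining the maximum.

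For Lipschitz $v$, the first part of the next statement is in \cite{DF,Orke}.

\begin{proposition}\label{prop:basic}
For each $X(0)\in\K$, system \eqref{eq:FTL} has a unique $C^1$ solution $X:[0,+\infty)\to\K$. The quantities $\max_iR_i(t)$ and $TV(\rho[X(t)])$ are non-increasing. If $X$ and $\tilde X$ are two solutions and $0\le l\le N$, then
\begin{equation}\label{eq:order}
t\mapsto\max_{0\le i\le N-l}\big(x_i(t)-\tilde x_{i+l}(t)\big)\quad\hbox{is non-increasing.}
\end{equation}
\end{proposition}

\begin{proof}
Peano's theorem gives a local solution. If $1\le i\le N$ and $R_i\ge R_{i\pm1}$, then \eqref{eq:mono} gives $\dot x_i\ge v(R_i)\ge\dot x_{i-1}$, so $\dot R_i\le0$. Likewise $\dot R_i\ge0$ if $R_i\le R_{i\pm1}$. Hence $\max_iR_i$ does not increase. The gaps are thus bounded from below and the velocities are bounded, so the solution is global. With $s_i=\sign(R_{i+1}-R_i)$ we have, for a.e.\ $t$,
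\[
\frac d{dt}TV(\rho[X])=\sum_{i=1}^N(s_{i-1}-s_i)\dot R_i\le0,
\]
because $s_{i-1}>s_i$ forces $R_i\ge R_{i\pm1}$ and $s_{i-1}<s_i$ forces $R_i\le R_{i\pm1}$.

Let $i$ attain the maximum in \eqref{eq:order} and put $j=i+l$. Then $R_i\le\tilde R_j$: this is trivial if $i=0$, and otherwise maximality gives $d_i\ge\tilde d_j$. Similarly $R_{i+1}\ge\tilde R_{j+1}$, trivially if $j=N$. By \eqref{eq:mono}, $\dot x_i\le\dot{\tilde x}_j$. This proves \eqref{eq:order}, and the case $l=0$ gives uniqueness.
\end{proof}

Given a solution, let $\rho^N(t)=\rho[X(t)]$. Let $u^N(t,\cdot)$ be the piecewise affine interpolation of the values $\dot x_i$ at the points $x_i$, extended by constants. Define
\[
e^N=\rho^N\big(u^N-v(\rho^N)\big),\qquad q(r,k)=\sign(r-k)(f(r)-f(k)),
\]
and let $o_i$, $0\le i\le N$, be the oscillation of $v$ on the interval with endpoints $R_i$ and $R_{i+1}$. The entropy inequality below is due to {\O}rke \cite{Orke}; see also \cite{DF}.

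\begin{lemma}\label{lem:entropy}
In the sense of distributions, $\partial_t\rho^N+\partial_x(f(\rho^N)+e^N)=0$ and
\begin{equation}\label{eq:entN}
\partial_t|\rho^N-k|+\partial_x\big(q(\rho^N,k)+\sign(\rho^N-k)\,e^N\big)\le0\qquad\hbox{for all }k\ge0.
\end{equation}
Moreover, $e^N=0$ on the two unbounded cells, and
\begin{equation}\label{eq:residual}
\int_{I_i}|e^N|\,dx\le h(o_{i-1}+o_i),\qquad 1\le i\le N.
\end{equation}
\end{lemma}

\begin{proof}
Let $s_i=\sign(R_i-k)$. On $I_i$, the flux in \eqref{eq:entN} equals $s_i(R_iu^N-f(k))$. For a.e.\ $t$ we have $\frac d{dt}|R_i-k|=-s_iR_i\partial_xu^N$ there, so the interior of the cells gives no contribution. Computing the jumps across the particle paths, we find that the left-hand side of \eqref{eq:entN} equals
\[
\sum_{i=0}^Nk\,(\dot x_i-v(k))\,(s_{i+1}-s_i)\,\delta_{x_i(t)}.
\]
For $k=0$ this vanishes, which is the continuity equation. If $s_i>s_{i+1}$, then $R_i\ge k\ge R_{i+1}$, so $\dot x_i\ge v(k)$ by \eqref{eq:mono}. If $s_i<s_{i+1}$, then $\dot x_i\le v(k)$. This proves \eqref{eq:entN}. Finally, \eqref{eq:residual} follows from $|\dot x_{i-1}-v(R_i)|\le o_{i-1}$ and $|\dot x_i-v(R_i)|\le o_i$.
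\end{proof}

\section{Discrete doubling of variables and $L^1$ stability}\label{sec:stability}

We will use without comment that $\omega(u;\cdot)$ is subadditive, that $\omega(u;\eps)\le\eps\,TV(u)$, and that $\|u-w\|_1=2\int(u-w)_+$ when $u$ and $w$ have the same integral. The goal of this section is the following theorem.

\begin{theorem}[Uniform $BV$ approximation]\label{thm:approx}
Let $X^0\in\K$, $\eps>0$ and $\Omega=\omega(\rho[X^0];\eps)$. There is $\tilde X^0\in\K$ such that, for every continuous $v$, the solutions starting from $X^0$ and $\tilde X^0$ satisfy, for all $t\ge0$,
\[
\max_i|x_i(t)-\tilde x_i(t)|\le\eps,\qquad TV(\rho[\tilde X(t)])\le\frac{12\,\Omega}\eps,\qquad\|\rho[X(t)]-\rho[\tilde X(t)]\|_1\le C_0\Omega,
\]
with $C_0=1680$.
\end{theorem}

In particular $\omega(\rho^N(t);\eps)\le(2C_0+12)\,\omega(\rho^N(0);\eps)$, so the scheme propagates every $L^1$ modulus of continuity.

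Fix $\eps>0$ and let $W(s)=\max\{-2,\min\{2,s/\eps\}\}$, with $W(\pm\infty)=\pm2$. For $X,\tilde X\in\K$ put $w_{i,j}=W(x_i-\tilde x_j)$ for $-1\le i\le N+1$, $0\le j\le N$, and define
\[
\Lambda(X,\tilde X)=\sum_{j=1}^N\Lambda_j,\qquad\Lambda_j=h\sum_{i=0}^{N+1}(w_{i,j}-w_{i-1,j-1})_+ .
\]

\begin{proposition}\label{prop:Lambda}
If $X$ and $\tilde X$ solve \eqref{eq:FTL}, then $t\mapsto\Lambda(X(t),\tilde X(t))$ is non-increasing.
\end{proposition}

\begin{proof}
For $0\le i,j\le N+1$, let $s_{i,j}=1$ if $R_i<\tilde R_j$ and $s_{i,j}=0$ otherwise. Let $1\le j\le N$. Since $W$ is monotone, $w_{i,j}-w_{i-1,j-1}$ is nonnegative when $s_{i,j}=1$ and nonpositive when $s_{i,j}=0$. So for a.e.\ $t$ its positive part has derivative $s_{i,j}(\dot w_{i,j}-\dot w_{i-1,j-1})$. As $s_{i,0}=s_{i,N+1}=0$ and $\dot w_{-1,j}=\dot w_{N+1,j}=0$, summation by parts gives
\[
\frac d{dt}\Lambda=h\sum_{i,j=0}^N(s_{i,j}-s_{i+1,j+1})\,\dot w_{i,j}.
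\]
If $s_{i,j}>s_{i+1,j+1}$, then $R_i<\tilde R_j$ and $R_{i+1}\ge\tilde R_{j+1}$. By \eqref{eq:mono}, $\dot x_i\le\dot{\tilde x}_j$, and hence $\dot w_{i,j}\le0$. If $s_{i,j}<s_{i+1,j+1}$, then $R_i\ge\tilde R_j$ and $R_{i+1}<\tilde R_{j+1}$, and hence $\dot w_{i,j}\ge0$. Every term is nonpositive.
\end{proof}

We next write $\Lambda$ in Eulerian form. Let $\rho=\rho[X]$ and $\tilde\rho=\rho[\tilde X]$. For $1\le j\le N$, define $y_j:\R\to[\tilde x_{j-1},\tilde x_j]$ as follows. On each bounded cell $I_i$, it is the increasing affine bijection onto $\tilde I_j$. It equals $\tilde x_j$ on $I_0$ and $\tilde x_{j-1}$ on $I_{N+1}$. On every $I_i$, the function $x-y_j(x)$ runs from $x_{i-1}-\tilde x_{j-1}$ to $x_i-\tilde x_j$ with slope $1-R_i/\tilde R_j$. Since $h(1-R_i/\tilde R_j)=\tilde d_j(\tilde R_j-R_i)$, we obtain
\begin{equation}\label{eq:euler}
\Lambda_j=\int_\R\lambda_j(x)\,dx,\qquad\lambda_j(x)=\frac{\tilde d_j}\eps\,\big(\tilde R_j-\rho(x)\big)_+\one_{\{|x-y_j(x)|\le2\eps\}} .
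\end{equation}

\begin{lemma}\label{lem:lower}
If $\max_i|x_i-\tilde x_i|\le\eps$, then $\|\rho-\tilde\rho\|_1\le4\Lambda(X,\tilde X)+8\eps\,TV(\tilde\rho)$.
\end{lemma}

\begin{proof}
Fix $x\in\R$. Let $J$ be the set of $j\in\{0,\ldots,N+1\}$ such that $\tilde I_j$ meets $[x-\eps,x+\eps]$. Let $m$ and $M$ be the minimum and the maximum of $\tilde R_j$ over $J$. We claim that
\begin{equation}\label{eq:pointwise}
(\tilde\rho(x)-\rho(x))_+\le2(M-m)+2\sum_{j=1}^N\lambda_j(x).
\end{equation}
If $M\ge2m$, this follows from $\tilde\rho(x)\le M\le2(M-m)$. Suppose $M<2m$. Then the cells indexed by $J$ are bounded, and any two of their lengths have ratio less than $2$. In particular $x_0\le x<x_N$, so $x\in I_i$ for some $1\le i\le N$. The hypothesis gives $|x-y_i(x)|\le\eps$, and thus $i\in J$. There are two cases.
\begin{itemize}
\item If $\tilde d_j>\eps$ for some $j\in J$, then $\tilde d_i>\eps/2$, and $\lambda_i(x)\ge\frac12(m-\rho(x))_+$.
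\item Otherwise $|x-y_j(x)|\le2\eps$ for all $j\in J$. Since $\sum_{j\in J}\tilde d_j\ge2\eps$, we get $\sum_j\lambda_j(x)\ge2(m-\rho(x))_+$.
\end{itemize}
In both cases \eqref{eq:pointwise} follows from $\tilde\rho(x)\le m+(M-m)$.

Finally, $M-m$ is at most the sum of $|\tilde R_{j+1}-\tilde R_j|$ over the indices with $|\tilde x_j-x|\le\eps$. Its integral in $x$ is therefore at most $2\eps\,TV(\tilde\rho)$. Integrating \eqref{eq:pointwise} proves the lemma.
\end{proof}

It remains to regularise the initial configuration. A plain mollification is not suitable, because $\Lambda$ gives too much weight to the motion of cells much longer than $\eps$. We therefore mollify only above a density threshold, chosen so that it is crossed few times.

\begin{lemma}\label{lem:upper}
Let $X\in\K$, $\rho=\rho[X]$ and $\Omega=\omega(\rho;\eps)$. There is $\tilde X\in\K$ with
\[
\max_i|x_i-\tilde x_i|\le\eps,\qquad TV(\rho[\tilde X])\le12\,\Omega/\eps,\qquad\Lambda(X,\tilde X)\le396\,\Omega .
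\]
\end{lemma}

\begin{proof}
\emph{Step 1: the threshold.} Let $\kappa=h/(8\eps)$. For $0<k\le\kappa$, the set $\{\rho>k\}$ has finitely many connected components, say $n(k)$. Each is a union of cells and is followed by a cell of length at least $h/k\ge8\eps$ on which $\rho\le k$. Let $n_1(k)$ count the components of length at least $\eps$, and $n_2(k)$ the others.

Each component of the first kind contains an interval of length $\eps$ on which $\rho(x+\eps)\le k<\rho(x)$. Integrating in $k$,
\[
\eps\int_0^\kappa n_1(k)\,dk\le\int_\R(\rho(x)-\rho(x+\eps))_+\,dx\le\frac\Omega2 .
\]
If $Q$ is of the second kind, then $Q+\eps$ lies in the following cell, so $\int_Q(\rho(x)-\rho(x+\eps))\,dx\ge h-k\eps\ge7h/8$. Thus $n_2(k)\le4\Omega/(7h)$. Together these bounds give $\int_0^\kappa n(k)\,dk\le\Omega/\eps$. We can therefore fix $k\in(\kappa/2,\kappa)$ such that $n=n(k)\le2\Omega/(\kappa\eps)$. Using also the coarea formula, we have
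\begin{equation}\label{eq:threshold}
nh\le16\,\Omega,\qquad nk\le2\Omega/\eps,\qquad TV(\min\{\rho,k\})\le2\Omega/\eps .
\end{equation}
Call $j\in\{1,\ldots,N\}$ \emph{dense} if $R_j>k$ and \emph{sparse} otherwise. Then $d_j<16\eps$ if $j$ is dense, and $d_j>8\eps$ if $j$ is sparse.

\emph{Step 2: the new configuration.} Let $E=\{\rho>k\}$ and
\[
\rho^\sharp=\rho\one_E=(\rho-k)_++k\one_E,\qquad g(x)=\frac1\eps\int_0^\eps\rho^\sharp(x-a)\,da .
\]
By \eqref{eq:threshold}, $\eps\,TV(g)=\|\rho^\sharp-\rho^\sharp(\cdot-\eps)\|_1\le\Omega+2nk\eps\le5\Omega$. If $[x_p,x_r)$ is a component of $E$, then $g$ is positive on $(x_p,x_r+\eps)$ and has mass $(r-p)h$ there. These enlarged intervals have disjoint closures, and $g$ vanishes outside them. For $p\le i\le r$, define $\tilde x_i\in[x_p,x_r+\eps]$ by $\int_{x_p}^{\tilde x_i}g=(i-p)h$. Set $\tilde x_i=x_i$ for all other particles. Since
\[
\int_{x_p}^{x_i}g\le(i-p)h\le\int_{x_p}^{x_i+\eps}g,
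\]
we have $x_i\le\tilde x_i\le x_i+\eps$. Moreover $\tilde x_p=x_p$ and $\tilde x_r=x_r+\eps$.

If $j$ is dense, then $\tilde d_j<17\eps$ and $\tilde R_j$ is the average of $g$ on $\tilde I_j$. If $j$ is sparse, then $\tilde x_j=x_j$, $\tilde d_j>7\eps$, and $g=0$ on $\tilde I_j$. A sparse cell is unchanged unless it immediately follows a component of $E$, in which case it is shortened by $\eps$. At most $n$ sparse cells are shortened.

\emph{Step 3: the total variation.} The dense part of $\rho[\tilde X]$ consists of the cell averages of $g$, so its total variation is at most $5\Omega/\eps$. The sparse part of $\rho$ is $\min\{\rho,k\}-k\one_E$, whose total variation is at most $6\Omega/\eps$ by \eqref{eq:threshold}. In the sparse part of $\rho[\tilde X]$, at most $n$ of these values are changed, each by $R_j\eps/\tilde d_j\le k/7$. This adds at most $2nk/7\le\Omega/\eps$. The sum of the three bounds is $12\Omega/\eps$.

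\emph{Step 4: the functional.} Let $j$ be sparse. If $i>j$, then $x_{i-1}-\tilde x_{j-1}\ge\tilde d_j>2\eps$, so $w_{i-1,j-1}=2$. If $i<j$, then $x_i-\tilde x_j\le-d_j<-2\eps$, so $w_{i,j}=-2$. Hence only the term $i=j$ contributes to $\Lambda_j$. It equals $h$ if the cell is shortened and $0$ otherwise. The sparse indices thus contribute at most $nh\le16\Omega$.

Let $j$ be dense. Jensen's inequality gives $\tilde d_j(\tilde R_j-\rho(x))_+\le\int_{\tilde I_j}(g(y)-\rho(x))_+\,dy$. Also, $|x-y_j(x)|\le2\eps$ implies $|x-y|\le19\eps$ for all $y\in\tilde I_j$. Using \eqref{eq:euler} and $\rho^\sharp\le\rho$, we conclude that
\[
\sum_{j\ \rm dense}\Lambda_j\le\frac1{\eps^2}\int_{-19\eps}^{19\eps}\int_0^\eps\int_\R\big(\rho(y-a)-\rho(y+b)\big)_+\,dy\,da\,db\le19\,\omega(\rho;20\eps)\le380\,\Omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Take $\tilde X^0$ from Lemma \ref{lem:upper}. By Propositions \ref{prop:basic} and \ref{prop:Lambda}, the three bounds of that lemma persist for all times. Lemma \ref{lem:lower} then gives the last assertion, with $C_0=4\cdot396+8\cdot12$.
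\end{proof}

\section{Convergence to entropy solutions}\label{sec:entropy}

From now on we only assume:
\begin{itemize}
\item[(Vel)] $v$ is continuous on $(0,+\infty)$, and $f(r)=rv(r)\to0$ as $r\to0^+$.
\end{itemize}
Every continuous flux with $f(0)=0$ is of this form. If $v$ extends continuously to $r=0$, we set $v_N=v$. Otherwise we set $v_N(r)=v(\max\{r,1/N\})$. Some cut-off is needed when $v$ is unbounded near $0$, since the speed of one of the extreme particles would be infinite. We denote by $\rho^N(t)$ the density produced by \eqref{eq:FTL} with velocity $v_N$ from an initial configuration in $\K$, and we write $\rho_0^N=\rho^N(0)$. Let
\[
\D=\Big\{\rho\in L^1(\R):\ \rho\ge0,\ \int_\R\rho\,dx=1\Big\}.
\]

\begin{definition}
A bounded nonnegative function $\rho\in C([0,+\infty);L^1_{\rm loc}(\R))$ is an entropy solution of \eqref{eq:CL} if $\partial_t|\rho-k|+\partial_xq(\rho,k)\le0$ in distributions on $(0,+\infty)\times\R$ for all $k\ge0$.
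\end{definition}

We use the following classical results, which in one space dimension hold for every continuous flux \cite{kruzkov,KP,ABK}. Each $\rho_0\in\D\cap L^\infty(\R)$ is the initial value of a unique entropy solution $t\mapsto S_t\rho_0$. This solution belongs to $C([0,+\infty);L^1(\R))$, has unit mass, and is bounded by $\|\rho_0\|_\infty$. Moreover,
\begin{equation}\label{eq:contraction}
\|S_t\rho_0-S_t\tilde\rho_0\|_1\le\|\rho_0-\tilde\rho_0\|_1 .
\end{equation}
By \eqref{eq:contraction}, $S_t$ extends uniquely to a contraction of $\D$. For unbounded $\rho_0$, the entropy solution is understood to be this extension, as in \cite{Crandall}.

We can now state the two main results.

\begin{theorem}[Convergence]\label{thm:main}
Assume {\rm(Vel)}, and let $\rho_0\in\D$. If $\rho_0^N\to\rho_0$ in $L^1(\R)$, then for every $T>0$
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\|\rho^N(t)-S_t\rho_0\|_1=0 .
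\]
\end{theorem}

The hypothesis on $\rho_0^N$ is clearly necessary. It holds in the setting of \cite{DF}, where the $\rho_0^N$ converge weakly as probability measures and are bounded in $BV$. Lemma \ref{lem:sampling} below shows that it can be met for every $\rho_0\in\D$.

\begin{theorem}[Error estimate]\label{thm:rate}
There is an absolute constant $C$ with the following property. Let $v$ be continuous on $[0,+\infty)$, let $\rho_0\in\D$, and let $\overline R=\|\rho_0^N\|_\infty$. Let $\sigma$ be a concave non-decreasing function on $[0,+\infty)$ such that $\sigma(0)=0$ and $|v(a)-v(b)|\le\sigma(|a-b|)$ on $[0,\overline R]$. Then, for all $t\ge0$ and $\eps>0$,
\begin{equation}\label{eq:general}
\|\rho^N(t)-S_t\rho_0\|_1\le\|\rho_0^N-\rho_0\|_1+C\left[\omega(\rho_0^N;\eps)+\frac t\eps\,\sigma\!\left(\frac{\omega(\rho_0^N;\eps)}{N\eps}\right)\right].
\end{equation}
If $v$ is $L$-Lipschitz on $[0,\overline R]$, then \eqref{eq:rate} holds.
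\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: bounded variation.} Assume first that $TV(\rho_0^N)\le V$ for all $N$. This step also applies along any subsequence of the integers $N$. By Proposition \ref{prop:basic}, $\rho^N\le V$ and $TV(\rho^N(t))\le V$. The fluxes $f_N(r)=rv_N(r)$ converge uniformly to $f$, because $|f_N-f|\le2\max_{[0,h]}|f|$. We apply Lemma \ref{lem:entropy} with velocity $v_N$, and claim that for every compact interval $K$
\begin{equation}\label{eq:eto0}
\sup_{t\ge0}\int_K|e^N(t,x)|\,dx\to0 .
\end{equation}
Fix $\theta>0$. If $v_N=v$, uniform continuity on $[0,V]$ gives $o_i\le\theta+C_\theta|R_{i+1}-R_i|$. By \eqref{eq:residual}, $\|e^N(t)\|_1\le4\theta+2C_\theta hV$.

In the case with cut-off, choose a polynomial $P$ with $|f(r)-rP(r)|\le\theta$ on $[0,V+1]$. Then $|v(r)-P(r)|\le\theta/r$, and so
\begin{align*}
h\,o_i&\le\frac{2\theta h}{\max\{\min\{R_i,R_{i+1}\},h\}}+C_\theta h|R_{i+1}-R_i|\\
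&\le2\theta\big(\min\{d_i,1\}+\min\{d_{i+1},1\}\big)+C_\theta h|R_{i+1}-R_i| .
\end{align*}
Sum \eqref{eq:residual} over the bounded cells meeting $K$. The resulting bound involves these cells and their two neighbours, and all but four of them lie inside $K$. Hence $\int_K|e^N|\le8\theta(|K|+4)+2C_\theta hV$. In both cases \eqref{eq:eto0} follows, since $\theta$ is arbitrary.

The continuity equation now gives
\[
\Big|\int(\rho^N(t)-\rho^N(s))\varphi\,dx\Big|\le C_K|t-s|\,\|\varphi'\|_\infty\qquad\hbox{for }\varphi\in C^1_c(K).
\]
The functions $\rho^N(t)$ lie in a compact subset of $L^1_{\rm loc}$, on which distributional and $L^1_{\rm loc}$ convergence coincide. By the Arzel\`a--Ascoli theorem, $(\rho^N)$ is relatively compact in $C([0,T];L^1_{\rm loc})$ for every $T$. By \eqref{eq:entN} and \eqref{eq:eto0}, every limit is an entropy solution with initial value $\rho_0$. It therefore equals $S_t\rho_0$. To pass from $L^1_{\rm loc}$ to $L^1$, note that
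\[
\|\rho^N(t)-S_t\rho_0\|_1=2\int(S_t\rho_0-\rho^N(t))_+\le2\int_K|S_t\rho_0-\rho^N(t)|+2\int_{\R\setminus K}S_t\rho_0 .
\]
The last term is small for large $K$, uniformly in $t\le T$, because $t\mapsto S_t\rho_0$ is continuous in $L^1(\R)$.

\emph{Step 2: the general case.} Pass to a subsequence along which $\sup_{t\le T}\|\rho^N(t)-S_t\rho_0\|_1$ tends to its upper limit $\ell$. Fix $\eps>0$, and let $\tilde\rho^N$ be the densities given by Theorem \ref{thm:approx}. They satisfy $TV(\tilde\rho_0^N)\le24/\eps$. They are also tight at time zero, since $\tilde\rho_0^N$ is the image of $\rho_0^N$ under a map that moves points by at most $\eps$. Along a further subsequence, $\tilde\rho_0^N$ thus converges in $L^1(\R)$ to some $\tilde\rho_0\in\D$. Since $\omega(\rho_0^N;\eps)\to\omega(\rho_0;\eps)$, we have $\|\tilde\rho_0-\rho_0\|_1\le C_0\,\omega(\rho_0;\eps)$. Now
\[
\|\rho^N(t)-S_t\rho_0\|_1\le C_0\,\omega(\rho_0^N;\eps)+\|\tilde\rho^N(t)-S_t\tilde\rho_0\|_1+\|\tilde\rho_0-\rho_0\|_1 .
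\]
Step 1 applies to the middle term, so $\ell\le2C_0\,\omega(\rho_0;\eps)$. Letting $\eps\to0$ gives $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{eq:contraction}, it suffices to prove \eqref{eq:general} when $\rho_0=\rho_0^N$. Replacing $v(r)$ by $v(\min\{r,\overline R\})$ then changes neither $\rho^N$ nor $S_t\rho_0^N$. So we may assume that $\sigma$ is a modulus of continuity of $v$ on all of $[0,+\infty)$.

Let $\Omega=\omega(\rho_0^N;\eps)$ and $V=12\Omega/\eps$. Let $\tilde\rho^N$ be given by Theorem \ref{thm:approx}, and let $\tilde\rho(t)=S_t\tilde\rho_0^N$. By \eqref{eq:residual} and concavity, the residual of $\tilde\rho^N$ satisfies
\[
\|\tilde e^N(t)\|_1\le2h\sum_{i=0}^N\sigma(|\tilde R_{i+1}-\tilde R_i|)\le2h(N+1)\,\sigma\Big(\frac V{N+1}\Big)\le4\sigma(V/N).
\]
Let $\eta$ be a smooth probability density supported in $[-\eps,\eps]$, with $\|\eta'\|_1\le2/\eps$, and set
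\[
G(t)=\iint|\tilde\rho^N(t,x)-\tilde\rho(t,y)|\,\eta(x-y)\,dx\,dy .
\]
We double the variables. Take $k=\tilde\rho(s,y)$ in \eqref{eq:entN} for $\tilde\rho^N$, and $k=\tilde\rho^N(t,x)$ in the entropy inequality for $\tilde\rho$. Test both with $\chi(t)\zeta_\delta(t-s)\eta(x-y)$, where $0\le\chi\in C^\infty_c(0,+\infty)$ and $\zeta_\delta$ is a mollifier. This is legitimate because both densities and both fluxes are integrable in space. Integrate in the remaining variables and add. The terms containing $q$ cancel, as do those containing $\zeta_\delta'$. The residual term is at most $\|\eta'\|_1\int\chi(t)\|\tilde e^N(t)\|_1\,dt$. Letting $\delta\to0$ and using the continuity of $G$, we get
\[
G(t)\le G(0)+\frac{8t}\eps\,\sigma(V/N).
\]
Since $TV(\tilde\rho^N(t))\le V$, the quantity $G(t)$ differs from $\|\tilde\rho^N(t)-\tilde\rho(t)\|_1$ by at most $\eps V$. Therefore
\[
\|\tilde\rho^N(t)-\tilde\rho(t)\|_1\le2\eps V+\frac{8t}\eps\,\sigma(V/N).
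\]
Combining this with Theorem \ref{thm:approx}, \eqref{eq:contraction} and $\sigma(12r)\le12\sigma(r)$ yields
\[
\|\rho^N(t)-S_t\rho_0^N\|_1\le(2C_0+24)\,\Omega+\frac{96\,t}\eps\,\sigma\Big(\frac\Omega{N\eps}\Big),
\]
which is \eqref{eq:general}. To obtain \eqref{eq:rate}, take $\sigma(r)=Lr$ and $\eps=\sqrt{Lt/N}$, or let $\eps\to0$ if $Lt=0$. Then use $\omega(\rho_0^N;\eps)\le\omega(\rho_0;\eps)+2\|\rho_0^N-\rho_0\|_1$.
\end{proof}

We turn to the choice of the initial particles. We call $X\in\K$ an \emph{equal mass sampling} of $\rho_0\in\D$ if $\int_{I_i}\rho_0=m$ for $1\le i\le N$, with a common value $m\in[1/(N+1),1/N]$. One always exists: take the quantiles of order $(i+\frac12)/(N+1)$. If $\rho_0$ has compact support, one may also take $m=1/N$ with $x_0$ and $x_N$ the extreme points of the support. This is the \emph{support preserving sampling} of \cite{DR,DF}.

\begin{lemma}\label{lem:sampling}
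For an equal mass sampling, $\|\rho_0^N\|_\infty\le2\|\rho_0\|_\infty$ and, for all $\eps,r>0$,
\[
\|\rho_0^N-\rho_0\|_1\le3\omega(\rho_0;\eps)+2\int_{|x|>r}\rho_0\,dx+\frac1N\Big(\frac{4r}\eps+6\Big).
\]
In particular $\rho_0^N\to\rho_0$ in $L^1(\R)$. If $m=1/N$ and $d_i\le\eps$ for $1\le i\le N$, then $\|\rho_0^N-\rho_0\|_1\le3\omega(\rho_0;\eps)$.
\end{lemma}

The proof is in the Appendix.

\begin{corollary}
Let $v$ be locally Lipschitz on $[0,+\infty)$, and let $\rho_0\in\D$ be bounded and supported in $[-r,r]$. For equal mass samplings,
\[
\sup_{0\le t\le T}\|\rho^N(t)-S_t\rho_0\|_1\le C\,\omega(\rho_0;N^{-1/2}),
\]
where $C$ depends only on $r$, $T$ and the Lipschitz constant of $v$ on $[0,2\|\rho_0\|_\infty]$.
\end{corollary}

\begin{proof}
Let $\eps=N^{-1/2}$. From $2=\omega(\rho_0;2r)\le(1+2r/\eps)\,\omega(\rho_0;\eps)$ we get $\eps\le(r+1)\,\omega(\rho_0;\eps)$. Now combine Lemma \ref{lem:sampling} with \eqref{eq:rate}.
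\end{proof}

Finally, we consider measures as data. Let $M_\mu$ be the distribution function of a probability measure $\mu$. The L\'evy distance $d_L(\mu,\nu)$ is the infimum of all $\delta>0$ such that
\[
M_\mu(x-\delta)\le M_\nu(x)+\delta\quad\hbox{and}\quad M_\nu(x-\delta)\le M_\mu(x)+\delta\qquad\hbox{for all }x.
\]
It is a complete metric for weak convergence. The set $\D$ is dense for it, and $d_L$ is bounded by the $L^1$ distance on $\D$.

\begin{corollary}\label{cor:measures}
Assume {\rm(Vel)}. Then $S_t$ extends uniquely to a $d_L$-contraction on the probability measures on $\R$. If $\rho_0^N$ converges weakly to a probability measure $\mu$, then $\sup_{t\le T}d_L(\rho^N(t),S_t\mu)\to0$.
\end{corollary}

\begin{proof}
Consider two discrete solutions with distribution functions $M$ and $\tilde M$. Let $\delta>d_L(\rho_0^N,\tilde\rho_0^N)$ and $l=\lfloor\delta/h\rfloor+1$. At time zero, for $0\le i\le N-l$, we have $M(\tilde x_{i+l}+\delta)\ge(i+l)h-\delta>ih$, and hence $x_i\le\tilde x_{i+l}+\delta$. By \eqref{eq:order}, this holds at all times. The quantile functions are affine between consecutive multiples of $h$, so $\tilde M(t,x-\delta)\le M(t,x)+lh$. (This is trivial if $l>N$.) By symmetry,
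\begin{equation}\label{eq:levy}
d_L(\rho^N(t),\tilde\rho^N(t))\le d_L(\rho_0^N,\tilde\rho_0^N)+h .
\end{equation}
Applying \eqref{eq:levy} to equal mass samplings and using Theorem \ref{thm:main}, we see that $S_t$ is a $d_L$-contraction on $\D$. It therefore extends uniquely. Now let $\tilde\rho_0\in\D$ be arbitrary, and apply \eqref{eq:levy} to $\rho_0^N$ and a sampling of $\tilde\rho_0$. We get
\[
\limsup_{N\to\infty}\ \sup_{t\le T}d_L(\rho^N(t),S_t\mu)\le2\,d_L(\mu,\tilde\rho_0),
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

Both results of this section use the support preserving sampling. They exploit the numerical diffusion of the upwind scheme, as in the lower bounds of Tang and Teng \cite{TT} and \c{S}abac \cite{Sabac} for schemes on a fixed grid.

On bounded sequences $(z_i)_{i\ge1}$, let $(Dz)_i=z_{i+1}-z_i$. For $\mu>0$ we have $(e^{\mu D}z)_i=\sum_{m\ge0}p_mz_{i+m}$, with $p_m=e^{-\mu}\mu^m/m!$ and $p_{-1}=0$. By the Cauchy--Schwarz inequality,
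\begin{equation}\label{eq:poisson}
\|De^{\mu D}\|_{\ell^\infty\to\ell^\infty}\le\sum_{m\ge0}|p_{m-1}-p_m|=\sum_{m\ge0}p_m\Big|\frac m\mu-1\Big|\le\mu^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $v(r)=1/\max\{r,1\}$, so that $L=1$. Let $E\subset[\frac14,\frac12]$ be any set of positive measure, and let $\rho_0=\one_{[0,1-|E|]}+\one_E$. There are $c,C>0$, depending only on $|E|$, such that
\[
c\,\omega\big(\rho_0;\sqrt{t/N}\big)\le\|\rho^N(t)-S_t\rho_0\|_1\le C\,\omega\big(\rho_0;\sqrt{t/N}\big)\qquad\hbox{whenever }\ \frac{16}N\le t\le\frac18 .
\]
Moreover, let $\psi$ be concave, non-decreasing and positive on $(0,+\infty)$, with $\psi(0^+)=0$. Then $E$ can be chosen so that $\omega(\rho_0;\eps)/\psi(\eps)$ stays between two positive constants as $\eps\to0$.
\end{theorem}

In particular, the exponent $s/2$ is optimal in $B^s_{1,\infty}$. Also, no rate holds in Theorem \ref{thm:main}, even for bounded and compactly supported data.

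\begin{proof}
Initially all bounded cells have length at most $h$, so $\|\rho_0^N-\rho_0\|_1\le3\omega(\rho_0;h)$ by Lemma \ref{lem:sampling}. Since $h\le\sqrt{t/N}$, the upper bound follows from \eqref{eq:rate}.

Put $\ell=1-|E|\ge\frac34$. We have $f(r)=\min\{r,1\}$, and for $t\le\frac18$
\[
S_t\rho_0=\one_{[t,\ell+t]}+\one_E .
\]
Indeed, this function satisfies all the entropy inequalities with equality, because the first summand is transported with speed $1$ and the second is at rest.

Since $v$ is non-increasing, the scheme reads $\dot x_i=v(R_{i+1})$. Let $y_i=1/R_i$ for $1\le i\le N$ and $y_i=1$ for $i>N$, so that $y_i(0)\in[\frac12,1]$. As long as $y_i\in[\frac12,1]$ for all $i$, the scheme is equivalent to $\dot y=NDy$ together with $\dot x_N=1$. This linear flow preserves $[\frac12,1]$, so by uniqueness $y(t)=e^{NtD}y(0)$. Applying \eqref{eq:poisson} to $y(0)-\frac34$, we obtain
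\[
|R_{i+1}(t)-R_i(t)|\le4|y_{i+1}(t)-y_i(t)|\le(Nt)^{-1/2},\qquad1\le i\le N-1 .
\]

Let $|a|\le\frac18\sqrt{t/N}$, and let $x$ be such that exactly one of $x$ and $x+a$ belongs to $E$. Both points lie in $[\frac18,\frac58]\subset[x_0(t),x_N(t))$. All cells have length at least $h/2$, so at most $2N|a|+1$ particles separate the two points. Hence
\[
|\rho^N(t,x+a)-\rho^N(t,x)|\le\frac{2N|a|+1}{\sqrt{Nt}}\le\frac12 .
\]
The values of $S_t\rho_0$ at these points differ by $1$, so the errors at $x$ and $x+a$ add up to at least $\frac12$. Integrating over all such $x$ and taking the supremum in $a$,
\[
\|\rho^N(t)-S_t\rho_0\|_1\ge\tfrac14\,\omega\big(\one_E;\tfrac18\sqrt{t/N}\big)\ge\tfrac1{32}\,\omega\big(\one_E;\sqrt{t/N}\big).
\]
For $\eps\le\frac14$, subadditivity and $\omega(\one_E;\frac14)=2|E|$ give $\omega(\one_E;\eps)\ge4|E|\eps$. Also $\omega(\one_E;\eps)\le\omega(\rho_0;\eps)\le2\eps+\omega(\one_E;\eps)$, since $\one_E=(\rho_0-1)_+$. The two moduli are therefore comparable, which proves the lower bound. The last assertion follows from Lemma \ref{lem:set} in the Appendix.
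\end{proof}

The flux in Theorem \ref{thm:sharp} is piecewise linear. The next result shows that on bounded subsets of $BV$, nonlinearity does not improve the rate. It applies, for example, to $v(r)=1-r$.

\begin{proposition}\label{prop:sabac}
Let $v\in C^2([0,+\infty))$ be non-constant. There are $t_0,c>0$ and densities $\rho_{0,N}\in\D$, with uniformly bounded supports and total variations, such that the scheme started from the sampling of $\rho_{0,N}$ satisfies
\[
\|\rho^N(0)-\rho_{0,N}\|_1=O(N^{-1}),\qquad\|\rho^N(t_0)-S_{t_0}\rho_{0,N}\|_1\ge cN^{-1/2}\quad\hbox{for large }N.
\]
\end{proposition}

\begin{proof}
The scheme and the equation transform in the same way under mass preserving dilations, the reflection $x\mapsto-x$, and the addition of a constant to $v$. We may thus assume $v(1)=0$ and $b=-v'(1)>0$. Below, $C$ depends only on $v$, and $N$ is large. Let $\delta\in(0,1)$, to be fixed at the end, and set
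\[
a=\frac1{\lceil\sqrt N/\delta\rceil},\qquad\rho_{0,N}(x)=\big(1+a\sin(2\pi x/a)\big)\one_{[0,1]}(x).
\]
Then $TV(\rho_{0,N})=6$. The initial error is $O(h)$, since $\rho_{0,N}$ is $2\pi$-Lipschitz on $[0,1]$ and the bounded cells have length at most $2h$. Integrating $\rho_{0,N}$ shows that $|x_i(0)-ih|\le a^2$.

We first ignore the vacuum. Let $\hat X$ solve $\dot{\hat x}_i=v(\hat R_{i+1})$ for $0\le i\le N$, with $\hat X(0)=X(0)$ and the modified convention $\hat R_i=1$ for $i>N$. Then $z_i=1/\hat R_i-1$ solves $\dot z=NDg(z)$, where $g(z)=v(1/(1+z))$ acts componentwise. As $g$ is increasing near $0$, the maximum principle gives $|z_i|\le2a$. Write $g(z)=bz+Q(z)$, so that $|Q(z_i)|\le Ca^2$. Also $z(0)=ND\xi$ with $\|\xi\|_\infty\le a^2$. By Duhamel's formula and \eqref{eq:poisson},
\[
\|z(t)\|_\infty\le\frac{Na^2}{\sqrt{bNt}}+\int_0^t\frac{CNa^2}{\sqrt{bN(t-s)}}\,ds\le C\big(t^{-1/2}+t^{1/2}\big)\,\delta a .
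\]

Next we compare $\hat X$ with $X$. Since $v$ decreases near $1$, we have $\dot{\hat x}_i=F(\hat R_i,\hat R_{i+1})$ for $1\le i\le N-1$. The function $F$ is Lipschitz on $[0,2]^2$, and $|R_i-\hat R_i|\le4N|d_i-\hat d_i|$. Hence $E_n=\max_{n\le i\le N-n}|x_i-\hat x_i|$ satisfies
\[
E_0(t)\le Ct,\qquad E_{n+1}(t)\le CN\int_0^tE_n(s)\,ds,
\]
and so $E_n(t)\le Ct\,(CNt)^n/n!$. Take $n=\lfloor N/8\rfloor$. If $t_0$ is small, depending only on $v$, then $E_n(t_0)\le2^{-n}$, and the cells $I_i(t_0)$ with $n<i\le N-n$ cover $[\frac14,\frac34]$. Therefore
\[
|\rho^N(t_0,x)-1|\le Ct_0^{-1/2}\delta a+CN2^{-n}\qquad\hbox{on }[\tfrac14,\tfrac34].
\]

Decrease $t_0$ if necessary, independently of $N$ and $\delta$. By finite speed of propagation, the entropy solution is classical on $[\frac14,\frac34]$ up to time $t_0$. It is transported along the characteristics $\Phi(x)=x+t_0f'(\rho_{0,N}(x))$, which satisfy $\Phi'\ge\frac12$ and $\Phi([\frac13,\frac23])\subset[\frac14,\frac34]$. Thus
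\[
\int_{1/4}^{3/4}|S_{t_0}\rho_{0,N}-1|\,dx\ge\frac a2\int_{1/3}^{2/3}|\sin(2\pi x/a)|\,dx\ge\frac a{10}.
\]
For $\delta$ small and $N$ large, the error at time $t_0$ is at least $a/20\ge\delta/(40\sqrt N)$.
\end{proof}

\appendix
\section{Sampling and prescribed moduli}

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
Let $\Pi$ denote averaging on the bounded cells. On these cells $\rho_0^N=(h/m)\Pi\rho_0$, which gives the $L^\infty$ bound. We also get
\[
\|\rho_0^N-\rho_0\|_1\le2(1-Nm)+\sum_{i=1}^N\int_{I_i}|\rho_0-\Pi\rho_0|\,dx,\qquad1-Nm\le h .
\]
Let $g=\eps^{-1}\one_{[0,\eps]}*\rho_0$. Both $\|g-\rho_0\|_1$ and $\eps\,TV(g)$ are at most $\omega(\rho_0;\eps)$. The cells of length at most $\eps$ thus contribute at most $2\|g-\rho_0\|_1+\eps\,TV(g)\le3\omega(\rho_0;\eps)$. Each longer cell contributes at most twice its mass $m\le h$. At most $2r/\eps+2$ of the longer cells meet $[-r,r]$, and the others have total mass at most $\int_{|x|>r}\rho_0$. The estimates follow.
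\end{proof}

\begin{lemma}\label{lem:set}
For $\psi$ as in Theorem \ref{thm:sharp}, there is $E\subset[\frac14,\frac12]$ of positive measure such that $\omega(\one_E;\eps)/\psi(\eps)$ stays between two positive constants as $\eps\to0$.
\end{lemma}

\begin{proof}
After multiplying $\psi$ by a constant, we can find $\eps_0>0$ such that $\psi(\eps_0)\le\frac18$ and the right derivative satisfies $\psi'\ge1$ on $(0,\eps_0)$. For $m\ge1$ let $a_m=|\{s\in(0,\eps_0):\psi'(s)\ge m\}|$. This sequence is non-increasing. For $\eps\le\eps_0$,
\[
\Sigma(\eps):=\sum_m\min\{a_m,\eps\}=\int_0^\eps\lfloor\psi'(s)\rfloor\,ds\in\big[\tfrac12\psi(\eps),\psi(\eps)\big].
\]
In particular $\sum_ma_m\le\frac18$. Starting at $\frac14$, place intervals of lengths $a_1,a_2,\ldots$ from left to right, each followed by a gap of its own length. Let $E$ be their union. Clearly $\omega(\one_E;\eps)\le2\Sigma(\eps)$.

Conversely, let $x$ lie in the final portion of length $\min\{a_m,\eps\}$ of the $m$-th interval. Every later interval is preceded by a gap at least as long as itself. So at least a quarter of $[x,x+2\eps]$ lies outside $E$. Averaging over shifts in $[0,2\eps]$ gives $2\omega(\one_E;\eps)\ge\omega(\one_E;2\eps)\ge\frac14\Sigma(\eps)$.
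\end{proof}

\end{document}
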